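\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vare}{\varepsilon}
\newcommand{\varf}{\varphi}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Bases that approximate better than greedy bases}
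\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Best $m$-term approximation, best basis selection, greedy bases,
Schauder bases, Markushevich bases}
\subjclass[2020]{41A46, 41A65, 41A25, 46B15}

\begin{abstract}
We find the best power rate of $m$-term approximation of the classical
smoothness classes that can be reached by choosing the basis. For functions
of $d$ variables with $r$ derivatives in $L_p$, wavelets give the exponent
$r/d$, and no greedy basis does better. We prove that among all bounded
Markushevich bases of $L_p$ the best exponent is
$\max\{1,\,r/d+\abs{1/p-1/2}\}$ if $1<p\leq\infty$, and $r/d+1$ if $p=1$. In
$L_1$ a single Schauder basis attains this exponent for every $r$. In the
uniform norm Schauder bases attain it up to a logarithmic factor. We also
prove that every compact subset of a Banach space with a basis is
approximated at the rate $1/m$ by some bounded Markushevich basis, and that
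this universal rate is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the signals we wish to compress form a compact set $K$ in a
real, infinite-dimensional Banach space $X$. We choose a basis $\cB=(x_i)$
of $X$ and replace each signal by a combination of $m$ basis vectors. The
accuracy that can be achieved is
\[
\sigma_m(x,\cB)=\inf_{\abs{A}\leq m}\dist\big(x,\spn\{x_i:i\in A\}\big),
\qquad \sigma_m(K,\cB)=\sup_{x\in K}\sigma_m(x,\cB).
\]
Two choices are involved: the $m$ terms, and the basis.

The first choice is the subject of the theory of greedy bases. The greedy
approximant $\cG_m(x)$ keeps $m$ coefficients of $x$ of largest modulus, and
$\cB$ is \emph{$C$-greedy} if $\norm{x-\cG_m(x)}\leq C\sigma_m(x,\cB)$ for
all $x$ and $m$ \cite{KT}. Wavelet bases of $L_p$, $1<p<\infty$, are the main
examples. Dilworth, Kutzarova, Odell, Schlumprecht and Zs\'ak \cite{DKOSZ}
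showed that for these and many other bases a renorming brings $C$ down to
$1+\vare$. Recently Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB}
reached $C=1$ for the Haar system. For such a basis there is nothing left to
gain by choosing the terms more cleverly.

This paper is about the second choice: how much can be gained by giving up
the greedy basis for another one? Write $X_p=L_p(\bt^d)$ for
$1\leq p<\infty$ and $X_\infty=C(\bt^d)$. Let $K^\alpha_q$ be the unit ball
of the Besov space $B^r_{q,\infty}(\bt^d)$, where $\alpha=r/d$. If
$\alpha>\max\{0,1/q-1/p\}$, then $K^\alpha_q$ is compact in $X_p$, and its
best $m$-term wavelet error has order $m^{-\alpha}$ (see \cite{DeV}).

Several theorems say that this cannot be improved. Kashin \cite{Ka} proved it
for all orthonormal bases of $L_2$. Donoho \cite{Do} showed that a basis which
is unconditional for a class is essentially the best orthonormal basis for
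that class. DeVore, Petrova and Temlyakov \cite{DPT} extended this to $L_p$,
with all greedy bases admitted as competitors. Dahlke, Novak and Sickel
\cite{DNS} treated Riesz bases. See \cite{Te} for a survey of the problem of
optimal bases. In all these results the competing bases are unconditional.

We drop that restriction. A sequence $(x_i)$ is a \emph{bounded system} if it
has biorthogonal functionals $(x_i^*)$ with $\sup\norm{x_i}<\infty$ and
$\sup\norm{x_i^*}<\infty$. If moreover $(x_i)$ spans a dense subspace and
$(x_i^*)$ separates points, it is a bounded Markushevich basis, or
\emph{M-basis} for short. Every normalized Schauder basis is an M-basis, and
M-bases are now a standard setting for greedy approximation \cite{AABW}. Put
\[
\gamma_1=1,\qquad \gamma_p=\Big\lvert\frac1p-\frac12\Big\rvert
\quad(1<p\leq\infty).
\]
We consider the parameters
\begin{equation}\label{eq:range}
1\leq p,q\leq\infty,\qquad q\geq2\ \text{ if }p>2,\qquad
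\alpha>\max\{0,1/q-1/p\}.
\end{equation}

\begin{mainthm}\label{main:rate}
Assume \eqref{eq:range}. The space $X_p$ has an M-basis $\cB$ with
$\sigma_m(K^\alpha_q,\cB)=O(m^{-s})$ if and only if
\[
s\leq\max\{1,\ \alpha+\gamma_p\}.
\]
A single M-basis of $X_p$ gives $O(m^{-\alpha-\gamma_p})$ for all such
$\alpha$ and $q$. If $\alpha+\gamma_p>1$, then no bounded system gives
$o(m^{-\alpha-\gamma_p})$.
\end{mainthm}

The same holds for the unit balls of the Sobolev and H\"older spaces. Thus the
wavelet exponent is optimal only when $p=2$ and $r\geq d$. In particular,
Kashin's exponent survives the loss of orthogonality precisely when $r\geq d$.
At the two ends of the scale the gain is achieved by Schauder bases.

\begin{mainthm}\label{main:schauder}
\textup{(i)} $L_1(\bt^d)$ has a Schauder basis $\cB$ such that
\[
\sigma_m(K^\alpha_1,\cB)=O(m^{-\alpha-1})\qquad\text{for all }\alpha>0.
\]
\textup{(ii)} $C(\bt^d)$ has a Schauder basis $\cB$ such that
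\[
\sigma_m(K^\alpha_2,\cB)=O\big(m^{-\alpha-1/2}(\log m)^{\alpha-1/2}\big)
\qquad\text{for all }\alpha>1/2.
\]
\end{mainthm}

The exponent $1$ in Theorem~\ref{main:rate} does not come from smoothness. It
is available for every compact set.

\begin{mainthm}\label{main:compact}
Let $X$ have a Schauder basis and let $K\subset X$ be compact. Then $X$ has an
M-basis $\cB$ with $\sigma_m(K,\cB)=O(1/m)$. If $X$ is $L_1(\bt^d)$ or
$C(\bt^d)$, then $\cB$ can be taken to be a Schauder basis. In no such space
$X$ does a rate $o(1/m)$ work for all compact sets.
\end{mainthm}

These results do not conflict with lower bounds based on entropy. Such bounds
require the $m$ terms to be found among polynomially many basis vectors, and
our approximants use vectors much further along the basis.

Section~\ref{sec:lower} contains the lower bound. Its main step is to show
that good $m$-term approximation of a cube forces most coefficient functionals
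to lie near a space of small dimension. A trace computation then finishes the
proof. For the upper bounds we first show, in Section~\ref{sec:room}, that a
sequence space may be added to $X$ at no cost. The extra coordinates let us
place a very redundant dictionary inside a basis. This is done for M-bases in
Section~\ref{sec:M} and for Schauder bases in Section~\ref{sec:schauder}. In
Section~\ref{sec:greedy} we return to the greedy algorithm and observe that,
for $q\leq p$, it cannot realize any of this gain in any M-basis.

We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the running
parameters, and $A\asymp B$ if also $B\lesssim A$. The Euclidean norm on
$\br^N$ is $\abs{\cdot}$. We omit $\cB$ from $\sigma_m$ when it is clear.

\section{The lower bound}\label{sec:lower}

In this section we prove the negative assertions of Theorem~\ref{main:rate}.
We begin by fixing the wavelet notation for the whole paper.

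Take the periodic tensor product Meyer wavelets. Generation $n\geq0$ consists
of $2^d-1$ types with $2^{nd}$ translates each. We scale them to have
$L_2$-norm $2^{-nd/2}$, so that their uniform norms are of order one. List the
constant function first, and then the wavelets by generation and by type. Cut
the list into consecutive \emph{levels} of sizes $N_0=1$ and $N_k=2^{k-1}$,
$k\geq1$. Each level with $k\geq1$ lies within one generation. Let
$u_k\colon\br^{N_k}\to X_p$ send a coefficient vector to the corresponding sum
over level $k$, and let $w_k\colon X_p\to\br^{N_k}$ be the coefficient map, so
that $w_ku_k$ is the identity. The following facts are standard \cite{Me}. The
ranges $E_k$ of the $u_k$ form a Schauder decomposition of $X_p$, and
\begin{gather}
\norm{u_ka}_p\asymp N_k^{-1/p}\norm{a}_{\ell_p},\qquad
\norm{w_kx}_{\ell_p}\lesssim N_k^{1/p}\norm{x}_p,\label{eq:level}\\
\norm{x}_{B^r_{q,\infty}}\asymp\sup_k N_k^{\alpha-1/q}\norm{w_kx}_{\ell_q}.
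\label{eq:besov}
\end{gather}

We need two volume estimates. Let $Q_N=[-\frac12,\frac12]^N$, and let $(g_i)$
be independent standard Gaussian variables. By Ball's theorem \cite{Ba}, every
section of $Q_N$ by an affine subspace of codimension $k$ has volume at most
$2^{k/2}$. By Urysohn's inequality (see \cite{Pi}), every bounded convex set
$D\subset\br^k$ satisfies
\begin{equation}\label{eq:urysohn}
\vol(D)^{1/k}\leq\frac Ck\,\mathbb E\sup_{y\in D}\sum_{i=1}^k g_iy_i
\end{equation}
with an absolute constant $C$.

\begin{lem}\label{lem:key}
Let $(x_i)$ be a bounded system in $X$. Suppose that $0\leq\tau\leq1$ and that
$\mathbb E\norm{\sum_{i\in J}g_ix_i^*}\leq B\abs{J}^{1-\tau}$ for every
nonempty finite set $J$. Let $u\colon\br^N\to X$ be linear, put
$\varf_i=u^*x_i^*\in\br^N$, and assume that $\sigma_m(ua)<\vare$ for all
$a\in Q_N$. Then for each $n\geq1$ there is a subspace $F\subset\br^N$ with
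$\dim F<n$ such that
\[
\dist(\varf_i,F)\leq C_0B\vare n^{-\tau}
\]
for all but at most $4m$ indices $i$. Here $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\rho>0$ be such that, for every $F$ of dimension less than $n$, more than
$4m$ indices satisfy $\dist(\varf_i,F)>\rho$. It suffices to prove that
$\rho\leq CB\vare n^{-\tau}$.

Enumerate the index sets of size at most $m$. For $a\in Q_N$ let $S(a)$ be the
first one whose span is at distance less than $\vare$ from $ua$. The map $S$
is measurable. The error $h(a)$ of a corresponding approximant satisfies
\begin{equation}\label{eq:error}
\norm{h(a)}<\vare,\qquad \ip{\varf_i}{a}=x_i^*(h(a))\quad\text{for }i\notin S(a).
\end{equation}

Choose $i_1,\dots,i_n$ at random, one after another. The index $i_l$ is
uniform among the first $4m$ indices $i$ for which $\varf_i$ is at distance
more than $\rho$ from $\spn\{\varf_{i_1},\dots,\varf_{i_{l-1}}\}$. For fixed
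$a$, each $i_l$ belongs to $S(a)$ with probability at most $1/4$. By Fubini's
theorem we can fix $i_1,\dots,i_n$ so that, for $a$ uniform on $Q_N$, the
expected number of them in $S(a)$ is at most $n/4$. With probability at least
$1/2$, at least $k=\lceil n/2\rceil$ of them then lie outside $S(a)$. Hence
some $J\subset\{i_1,\dots,i_n\}$ of size $k$ is disjoint from $S(a)$ with
probability at least $2^{-n-1}$.

Put $\Phi a=(\ip{\varf_i}{a})_{i\in J}$ and
$D=\{(x_i^*(h))_{i\in J}:\norm h\leq1\}$. By \eqref{eq:error},
$\Phi a\in\vare D$ with probability at least $2^{-n-1}$. Each $\varf_i$,
$i\in J$, is at distance more than $\rho$ from the span of those chosen before
it, so $\det(\Phi\Phi^*)\geq\rho^{2k}$. By Ball's theorem the density of
$\Phi a$ is at most $(\sqrt2/\rho)^k$. By \eqref{eq:urysohn},
$\vol(D)^{1/k}\leq CBk^{-\tau}$. Therefore
\[
2^{-n-1}\leq\big(\sqrt2\,CB\vare k^{-\tau}/\rho\big)^k.
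\]
Since $n+1\leq3k$, the required bound follows.
\end{proof}

\begin{thm}\label{thm:lower}
Let $(x_i)$ be a bounded system in $X_p$, and suppose that
$\sigma_m(K^\alpha_\infty)=O(m^{-s})$ for some $s>1$. Then
$s\leq\alpha+\gamma_p$. If $s=\alpha+\gamma_p$, then
$\limsup_m m^s\sigma_m(K^\alpha_\infty)>0$.
\end{thm}

\begin{proof}
Put $\tau=0$ if $p\in\{1,\infty\}$, and $\tau=1/\max\{p,2\}$ otherwise. The
Gaussian hypothesis of Lemma~\ref{lem:key} holds, by the triangle inequality
in the first case, and because $L_{p'}$ has type $\min\{p',2\}$ in the second.
With $\nu=1/\min\{p,2\}$ we have $\gamma_p=\nu-\tau$.

Fix a level of size $N\geq16$, with maps $u$ and $w$, and let
$\varf_i=u^*x_i^*$. By \eqref{eq:level}, $\abs{wx_i}\lesssim N^\nu$. Let $A>0$
be any number such that $\sigma_m(K^\alpha_\infty)\leq Am^{-s}$ for all
$m\geq N/16$. We will show that
\begin{equation}\label{eq:goal}
1\lesssim AN^{\alpha+\gamma_p-s},
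\end{equation}
with a constant independent of $A$ and $N$. Both assertions follow on letting
$N\to\infty$. By \eqref{eq:besov},
\begin{equation}\label{eq:cube}
\sigma_m(ua)\lesssim AN^\alpha m^{-s}\qquad(a\in Q_N,\ m\geq N/16).
\end{equation}

We first show that each $x=ua$ is the sum of its expansion. Let $y_m$ be an
approximant supported on a set $S_m$ of size at most $m$, with
$\norm{x-y_m}=O(m^{-s})$. Then $x_i^*(x)=O(m^{-s})$ uniformly in $i\notin S_m$.
Hence the coefficients of $x$ are absolutely summable, and each index with a
nonzero coefficient eventually belongs to $S_m$. Also
$\norm{y_m-\sum_{i\in S_m}x_i^*(x)x_i}=O(m^{1-s})$. It follows that
$x=\sum_ix_i^*(x)x_i$. Applying $w$, we get
\begin{equation}\label{eq:identity}
a=\sum_i\ip{\varf_i}{a}\,wx_i\quad(a\in\br^N),\qquad\sum_i\abs{\varf_i}<\infty.
\end{equation}

For $j\geq0$ put $m_j=2^jN/16$ and $n_j=\lceil m_0/(j+1)^2\rceil$. By
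Lemma~\ref{lem:key} and \eqref{eq:cube} there are subspaces $F_j$ with
$\dim F_j\leq m_0/(j+1)^2$ such that all but $4m_j$ of the $\varf_i$ are within
\[
\rho_j=CAN^{\alpha-s-\tau}\,2^{-js}(j+1)^{2\tau}
\]
of $F_j$. Let $F$ be spanned by all the $F_j$ and by the at most $4m_0$
vectors $\varf_i$ that are exceptional for $j=0$. Then
$\dim F\leq6m_0\leq N/2$. Let $R$ be the orthogonal projection onto $F^\perp$.
All the numbers $\abs{R\varf_i}$ are at most $\rho_0$, and at most $4m_j$ of
them exceed $\rho_j$. Summing them in decreasing order, and using $s>1$, gives
\[
\sum_i\abs{R\varf_i}\leq4m_0\rho_0+\sum_{j\geq0}4m_j\rho_j
\lesssim AN^{1+\alpha-s-\tau}.
\]
Finally, by \eqref{eq:identity},
\[
\frac N2\leq\tr R=\sum_i\ip{R\varf_i}{wx_i}\lesssim AN^{1+\alpha-s-\tau+\nu},
\]
which is \eqref{eq:goal}.
\end{proof}

Since $K^\alpha_q$ contains a multiple of $K^\alpha_\infty$, this proves the
negative assertions of Theorem~\ref{main:rate}. We used only that the class
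contains a fixed multiple of each set $N_k^{-\alpha}u_k(Q_{N_k})$. The Sobolev
and H\"older balls have this property and lie in multiples of the
corresponding $K^\alpha_q$. So all our estimates apply to them too.

\begin{rem}
A standard counting argument shows why M-bases are needed when $1<p<\infty$. A
normalized Schauder basis of $L_p$ has an upper $\ell_b$-estimate for some
$b>1$ \cite{Ja}. By duality, only $N^{O(1)}$ of the vectors $wx_i$ have
$\ell_\infty$-norm above $N^{-2}$. Suppose that $m\leq N$ and that
$\sigma_m(ua)$ is below a small constant for all $a\in\{-1,1\}^N$. The
approximants have bounded coefficients. Apply $w$, discard the small vectors,
and round the coefficients to multiples of $N^{-3}$. This covers
$\{-1,1\}^N$ by $N^{O(m)}$ balls of radius $N/4$ in $\ell_1^N$, which forces
$m\gtrsim N/\log N$. Hence such a basis cannot gain a power of $m$.
\end{rem}

\section{Adding a sequence space}\label{sec:room}

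Our bases will be built in a direct sum $X\oplus Z$, where $Z$ is $\ell_t$ with
$1\leq t<\infty$ or $c_0$, with unit vector basis $(z_j)$. We identify $X$ with
$X\oplus0$. Here we explain how to carry such a basis back to $X$.

A \emph{complemented $Z$-sequence} in $X$ is a biorthogonal system
$(y_n,y_n^*)$ for which $a\mapsto\sum a_ny_n$ is bounded from $Z$ to $X$ and
$x\mapsto(y_n^*(x))$ is bounded from $X$ to $Z$. Given $n_1<n_2<\dots$, define
\begin{equation}\label{eq:T}
Tx=\Big(x+\sum_j\big(y_{n_{2j}}^*(x)-y_{n_j}^*(x)\big)y_{n_j},\ \
\sum_jy^*_{n_{2j-1}}(x)z_j\Big).
\end{equation}
This map fixes $\bigcap_j\ker y_{n_j}^*$, sends $y_{n_{2j}}$ to $y_{n_j}$, and
sends $y_{n_{2j-1}}$ to $z_j$. So it is an isomorphism of $X$ onto $X\oplus Z$.

\begin{lem}\label{lem:transfer}
Let $(\kappa_n)$ decrease to zero, and let $\cB$ be a sequence in $X\oplus Z$
whose linear span contains every $z_j$. Then $(n_j)$ can be chosen with the
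following property. If $K\subset X$ and $\abs{y_n^*(x)}\leq A\kappa_n$ for all
$x\in K$ and all $n$, then
\[
\sigma_{2m}(K,T^{-1}\cB)\leq\norm{T^{-1}}\big(\sigma_m(K^+,\cB)+A2^{-m}\big),
\]
where
\[
K^+=\Big\{x+\sum_nc_ny_n:\ x\in K,\ \abs{c_n}\leq\abs{y_n^*(x)}+A2^{-n^2}\Big\}.
\]
\end{lem}

\begin{proof}
Let $M_j\geq j$ be the least number of members of $\cB$ whose span contains
$z_1,\dots,z_j$, and let $M_0=0$. Choose $(n_j)$ so that
$\kappa_{n_j}\leq2^{-j-M_j}$ and $\kappa_{n_{j+1}}\leq2^{-n_j^2}$. For $x\in K$
the first component of $Tx$ lies in $K^+$. Let $j$ be the largest index with
$M_j\leq m$. The first $j$ terms of the second component form an $m$-term sum
from $\cB$. The remaining terms have norm at most
$A\sum_{l>j}2^{-l-M_l}\leq A2^{-m}$.
\end{proof}

The set $K^+$ depends on neither $\cB$ nor $(n_j)$. If $K$ is compact, the
hypothesis holds for a suitable $(\kappa_n)$ with $A=1$. In that case $K^+$ is
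relatively compact, because the sequences $(c_n)$ are bounded in $Z$ and have
uniformly small tails.

Put $Z_1=\ell_1$, $Z_p=\ell_{\max\{p,2\}}$ for $1<p<\infty$, and $Z_\infty=c_0$.

\begin{lem}\label{lem:yn}
The space $X_p$ has a complemented $Z_p$-sequence with the following property.
For each $K=K^\alpha_q$ as in \eqref{eq:range}, we have
$\sup_{x\in K}\abs{y_n^*(x)}=O(1/n)$, and $K^+$ lies in a multiple of $K$.
\end{lem}

\begin{proof}
If $1<p\leq2$, let $y_n=y_n^*$ be the sum of the wavelets of generation $n$ and
of the first type. These wavelets form a level, and the $y_n$ are orthonormal.
By the square function description of $L_b$ \cite{Me},
$\norm{\sum a_ny_n}_b\asymp\norm a_{\ell_2}$ for all $1<b<\infty$. Use this with
$b=p$ and, by duality, with $b=p'$.

For the other values of $p$, choose a wavelet $\psi_n$ of generation $n$ whose
centre $\xi_n$ satisfies $\dist(\xi_n,0)\asymp2^{-n/2}$. We have
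$\abs{\psi_n(\xi)}\lesssim(1+2^n\dist(\xi,\xi_n))^{-1}$. For each $\xi$ this is
$O(2^{-n/2})$ for all but a bounded number of $n$, so
$\sum_n\abs{\psi_n}\lesssim1$. Also $\norm{\psi_n}_1\lesssim2^{-nd}$. H\"older's
inequality now gives $\norm{\sum a_n2^{nd/b}\psi_n}_b\lesssim\norm a_{\ell_b}$
for $1\leq b\leq\infty$. Take $y_n=2^{nd/p}\psi_n$ and $y_n^*=2^{nd/p'}\psi_n$.
For $p=\infty$, note that $y_n^*(x)\to0$ when $x$ is continuous.

In both cases the $y_n$ lie in distinct levels $k(n)\asymp n$. The map
$x\mapsto y_n^*(x)y_n$ acts on $w_{k(n)}x$ by averaging or by a coordinate
projection, and these are contractions on every $\ell_q$. The remaining claims
follow from \eqref{eq:level} and \eqref{eq:besov}, since the Besov norm of
$y_n$ grows at most exponentially in $n$.
\end{proof}

Take $\kappa_n=1/n$ in Lemma~\ref{lem:transfer}. We see that, to prove an upper
bound for all the classes $K^\alpha_q$ at once, \emph{it is enough to construct
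the basis in $X_p\oplus Z_p$}, provided its linear span contains the $z_j$.

We will always distribute the terms among the levels in the same way. Given
$\delta>0$, $m$ and $k_0$, put
$m_k=\lfloor m2^{-\delta(k-k_0)/2}\rfloor$ for $k>k_0$. Then
\begin{equation}\label{eq:budget}
\sum_{k>k_0}m_k\lesssim m,\qquad
\sum_{k>k_0}\frac{2^{-k\delta}}{(m_k+1)^{\theta}}
\lesssim\frac{2^{-k_0\delta}}{m^{\theta}}\quad(0\leq\theta\leq1).
\end{equation}

\section{Markushevich bases}\label{sec:M}

We now prove the upper bounds for M-bases. The construction is algebraic. Let
$V$ be a vector space with a countably infinite Hamel basis, and let $V'$ be
the span of the coordinate functionals. Give $V$ and $V'$ arbitrary norms. Call
a Hamel basis of $V$ \emph{admissible} if its coordinate functionals span $V'$.
Call a part of it \emph{bounded} if the vectors in that part and their
functionals are bounded. Changes of basis within disjoint finite blocks
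preserve admissibility. If $V$ is the span of an M-basis of a Banach space, and
the norms are the natural ones, then every bounded admissible basis is again an
M-basis.

Let $b,f_1,\dots,f_n$ be members of an admissible basis, and put
$\bar f=\frac1n\sum f_j$ and $\bar f^*=\frac1n\sum f_j^*$. To \emph{split $b$
into $n$ pieces} is to replace these $n+1$ vectors by $\bar f$ and the pieces
\begin{equation}\label{eq:split}
b+f_j-\bar f,\qquad\text{with functionals}\qquad
\tfrac1nb^*+f_j^*-\bar f^*\qquad(1\leq j\leq n).
\end{equation}
The functional of $\bar f$ is $\sum f_j^*$. The average of the pieces is $b$.

\begin{lem}\label{lem:main}
Let $(e_i)_{i\in I}$ be an admissible basis, and let $I=I_0\cup I_1\cup I_2$ be
a partition. Suppose that $I_2$ is infinite and that the basis is bounded on
$I_0\cup I_2$. Let $D_1,D_2,\dots$ be finite subsets of $I_1$, with each index
in only finitely many of them. Then there is a bounded admissible basis $\cB$
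containing $(e_i)_{i\in I_0}$ such that
\[
\sigma_m(v,\cB)\lesssim\norm v/m\qquad
\text{for all $m$ and all }v\in\spn\{e_i:i\in D_m\}.
\]
\end{lem}

\begin{proof}
Call the vectors indexed by $I_2$ spare. At each step we use distinct spare
vectors and leave infinitely many unused.

Let $\cN_m$ be a finite $(1/m)$-net in the unit sphere of
$\spn\{e_i:i\in D_m\}$. For each pair $(m,v)$ with $v\in\cN_m$, take spare
vectors $f_0,\dots,f_m$, replace $f_0$ by $f_0/m$, and split this vector into
$m$ pieces. The functional of $f_0/m$ is $mf_0^*$. So by \eqref{eq:split} the
pieces and their functionals $h^*_{m,v,j}$ are bounded, uniformly in $(m,v)$.

Now add $v$ to each of these pieces, and call the results $h_{m,v,j}$. We still
have a Hamel basis. The only functionals that change are the $e_i^*$ with
$i\in I_1$, which become
\[
e_i^*-\sum_m\sum_{v\in\cN_m}e_i^*(v)\sum_{j=1}^mh^*_{m,v,j}.
\]
These sums are finite, so the basis is admissible. The average of
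$h_{m,v,1},\dots,h_{m,v,m}$ is $v+f_0/m$. By the choice of $\cN_m$ and
homogeneity, the required estimate holds for any basis containing all the
$h_{m,v,j}$.

The basis is bounded except possibly at the vectors indexed by $I_1$ and at the
means $\bar f$. We remove these by the method of Ovsepian and Pe\l czy\'nski
\cite{OP}. Let $e$ be one of them, with current functional $e^*$. Choose a power
of two $n\geq\norm e^2+\norm{e^*}^2$. The orthogonal $n\times n$ Haar matrix has
first column constantly $n^{-1/2}$, and in each row the other entries have
absolute sum at most $1+\sqrt2$. Apply this matrix to the block consisting of
$e$ followed by $n-1$ spare vectors. The functionals transform by the same
matrix, so the new block is bounded independently of $e$. Doing this for every
such $e$ gives $\cB$.
\end{proof}

\begin{thm}\label{thm:upper}
For $1<p\leq\infty$ the space $X_p$ has an M-basis such that
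$\sigma_m(K^\alpha_q)=O(m^{-\alpha-\gamma_p})$ whenever \eqref{eq:range} holds.
\end{thm}

\begin{proof}
Put $t=\max\{p,2\}$. We start from an M-basis $(b_i)$ of $X_p$ made of bases of
the levels. If $p\leq2$, take the $L_p$-normalized wavelets. If $p>2$, take the
vectors $u_k\omega$, where $\omega$ runs through the Walsh basis of
$\br^{N_k}$, with entries $\pm1$. The functional of $u_k\omega$ is
$x\mapsto\ip{w_kx}{\omega}/N_k$. Both systems are bounded, by \eqref{eq:level}.

Work in $X_p\oplus Z_p$. Divide the unit vectors of $Z_p$ into two infinite
families, $(z_i')$ and a spare family. Consider the admissible basis whose three
parts $I_0$, $I_1$, $I_2$ are
\[
(b_i),\qquad(b_i+z_i'),\qquad\text{the spare family}.
\]
The functional of $b_i$ is now $b_i^*-z_i'^*$, so this basis is bounded. Let
$k_0=\lfloor\log_2m\rfloor$, and let $D_m$ consist of the $b_i+z_i'$ for which
$b_i$ belongs to a level $k$ with $k_0<k\leq m$. Let $\cB$ be given by
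Lemma~\ref{lem:main}. If $v=\sum c_ib_i$ is supported on these levels, then
comparing it with $\sum c_i(b_i+z_i')$ gives
\begin{equation}\label{eq:two}
\sigma_m(v,\cB)\lesssim\norm v_p/m+\norm{(c_i)}_{\ell_t}.
\end{equation}

Let $x\in K^\alpha_q$. We may assume that $q\leq p$. Put
$\beta=\alpha-1/q+1/p>0$, so that $\norm{u_kw_kx}_p\lesssim2^{-k\beta}$. Let
$(\delta,h)=(\beta,q)$ if $p\leq2$, and $(\delta,h)=(\alpha,2)$ if $p>2$. The
coefficients $b_i^*(x)$ on level $k$ have $\ell_h$-norm $O(2^{-k\delta})$. This
follows from \eqref{eq:besov}, together with Parseval's identity and $q\geq2$
when $p>2$. In both cases
\begin{equation}\label{eq:exponents}
h\leq t,\qquad\delta+1/h-1/t=\alpha+\gamma_p\leq\beta+1.
\end{equation}

Keep all terms of $x$ on the levels $k\leq k_0$. On each level $k_0<k\leq m$
keep the $m_k$ largest terms (or all, if there are fewer), with $m_k$ as in
\eqref{eq:budget}. This uses $O(m)$ members of $\cB$. Discard the levels $k>m$,
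at a cost of $O(2^{-m\beta})$. Let $v=\sum c_ib_i$ be what remains.

Deleting the $n$ largest entries of a unit vector of $\ell_h$ leaves a vector
of $\ell_t$-norm at most $(n+1)^{1/t-1/h}$. So \eqref{eq:budget} gives
\[
\norm{(c_i)}_{\ell_t}\lesssim m^{-\delta-1/h+1/t}.
\]
The coefficients kept on a level $k>k_0$ have $\ell_1$-norm
$O(m^{1-1/h}2^{-k\delta})$. Hence
\[
\norm v_p/m\lesssim m^{-\beta-1}+m^{-\delta-1/h}.
\]
By \eqref{eq:two} and \eqref{eq:exponents},
$\sigma_{Cm}(x,\cB)\lesssim m^{-\alpha-\gamma_p}$. The basis $\cB$ does not
depend on $\alpha$ or $q$, and Section~\ref{sec:room} completes the proof.
\end{proof}

In that proof the original basis vectors remained in the new basis. For an
arbitrary compact set we spread each of them over many basis vectors of
different weights.

\begin{thm}\label{thm:compact}
If $X$ has a Schauder basis and $K\subset X$ is compact, then $X$ has an M-basis
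with $\sigma_m(K)=O(1/m)$.
\end{thm}

\begin{proof}
Let $(b_i)_{i\geq1}$ be a normalized Schauder basis. Since $b_i^*\to0$ uniformly
on $K$, there is an infinite set $S$ with
$\sum_{i\in S}\sup_K\abs{b_i^*}<\infty$. Let $Y$ be the space of those $x\in X$
for which
\[
\norm x_Y=\norm x+\sum_{i\in S}\abs{b_i^*(x)}<\infty.
\]
Then $(b_i)$ is a Schauder basis of $Y$, the set $K$ is compact in $Y$, and
$(b_i)_{i\in S}$ is a complemented $\ell_1$-sequence in $Y$. Let $V$ be the span
of the $b_i$ and the $z_j$, with the norm of $Y\oplus\ell_1$. Give $V'$ the
$\ell_1$-norm of the coefficients with respect to the $b_i^*$ and the $z_j^*$.

Every map $T$ of the form \eqref{eq:T} sends the set $\{b_i\}$ bijectively onto
$\{b_i\}\cup\{z_j\}$. It therefore pulls a bounded admissible basis of $V$ back
to an M-basis of $X$. Indeed, the vectors are bounded even in $Y$, and the
functionals are combinations of the $b_i^*$ with coefficients bounded in
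$\ell_1$. By Lemma~\ref{lem:transfer} it suffices to find a bounded admissible
basis of $V$ with $\sigma_m(K^+)=O(1/m)$ in $Y\oplus\ell_1$.

Use the $z_j$ as spare vectors, leaving infinitely many unused. Split $b_i$ into
$4^i$ pieces $b_{il}$, $1\leq l\leq4^i$. Then split each $b_{il}$ into $2^l$
pieces $x_{ilk}$. For each pair $(i,l)$ take one more spare vector $z_{il}$ and
replace it by
\[
e_{il}=b_{il}+2^{-l}z_{il}.
\]
Since $x_{ilk}^*(b_{il})=2^{-l}$, this last step changes $x_{ilk}^*$ to
$x_{ilk}^*-z_{il}^*$. So the $x_{ilk}$ form a bounded part $I_0$ of an
admissible basis. Let $I_2$ consist of the unused spare vectors, and $I_1$ of
everything else. As $K^+$ is relatively compact, we can choose $i(m)$ so that
each $x\in K^+$ is within $1/m$ of its partial sum of order $i(m)$. Apply
Lemma~\ref{lem:main} with
\[
D_m=\{e_{il}:\ i\leq i(m),\ 2^{i+l}>m\}.
\]

Let $x=\sum a_ib_i\in K^+$. The $a_i$ are uniformly bounded. Write
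\[
\sum_{i\leq i(m)}a_ib_i=\sum_{i\leq i(m)}\sum_la_i4^{-i}b_{il}=v_0+v_1,
\]
where $v_0$ collects the pairs with $2^{i+l}\leq m$. The vector $v_0$ is a
combination of at most $\sum_i2m2^{-i}=2m$ of the $x_{ilk}$.

We claim that $\norm{v_0}\lesssim1$. For a given $i$, the proportion of the
indices $l$ that occur in $v_0$ is
\[
\theta_i=\min\big\{1,\ 4^{-i}(\lfloor\log_2m\rfloor-i)_+\big\}.
\]
This sequence is decreasing, so $\sum_{i\leq i(m)}\theta_ia_ib_i$ is bounded, by
Abel summation. The sum of $4^{-i}(b_{il}-b_i)$ over those $l$ vanishes if
$\theta_i=1$, and has norm at most $2\theta_i$ otherwise. Since $\theta_i<1$
implies $\theta_{i+1}\leq\theta_i/4$, the claim follows. Hence also
$\norm{v_1}\lesssim1$.

Replace each $b_{il}$ in $v_1$ by $e_{il}$, and call the result $\tilde v_1$.
Then
\[
\norm{\tilde v_1-v_1}\lesssim\sum_i4^{-i}\sum_{l:\,2^{i+l}>m}2^{-l}
\leq\frac2m.
\]
The vector $\tilde v_1$ is bounded and lies in the span of $D_m$, so
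$\sigma_m(\tilde v_1)\lesssim1/m$. Altogether $\sigma_{3m}(x)\lesssim1/m$.
\end{proof}

\section{Schauder bases}\label{sec:schauder}

In this section we prove Theorem~\ref{main:schauder} and the statement on
Schauder bases in Theorem~\ref{main:compact}. To control the partial sums, we
make the approximant of $x$ follow the path of partial sums of $x$, but in
longer steps. The work is finite-dimensional. All constants in the next three
statements are absolute.

\begin{lem}\label{lem:l1}
For every $N$ there are $n$ and a basis of $\ell_1^N\oplus_1\ell_1^n$, with basis
constant at most $2$, such that for all $x\in\ell_1^N$
\[
\sigma_N(x)=0\qquad\text{and}\qquad
\sigma_m(x)\lesssim\frac{\norm x}{m+1}\quad(m\geq0).
\]
\end{lem}

\begin{proof}
Let $(e_i)$ be the unit vector basis of $\ell_1^N$. A \emph{chain} is a sequence
$v_1,\dots,v_L$ of nonzero vectors of norm at most one with successive supports.
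Suppose that finitely many chains are given. For each chain introduce new unit
vectors $f_1,\dots,f_L$ of $\ell_1^n$, put $f_0=0$, and define
\[
h_j=v_j+f_j-f_{j-1}.
\]
The $e_i$ and the $h_j$ of all the chains form a basis. Order it by inserting
each $h_j$ after $e_i$ and before $e_{i+1}$, where $i=\max\supp v_j$.

Let $P$ be a partial sum projection. On $\ell_1^N$ it is a coordinate
projection. Suppose that it keeps exactly $h_1,\dots,h_k$ from a given chain.
Then $Pv_l=v_l$ for $l\leq k$, and $Pv_l=0$ for $l\geq k+2$. Since
$f_j=\sum_{l\leq j}(h_l-v_l)$, we have
\[
Pf_j=f_j\quad(j\leq k),\qquad Pf_j=f_k-Pv_{k+1}\quad(j>k).
\]
Thus $P$ sends each coordinate vector to a vector of norm at most $2$, and so
$\norm P\leq2$.

Now let $\norm x\leq1$ and $1\leq m\leq N$. Fewer than $m$ coordinates of $x$
exceed $1/m$ in modulus. Delete them, and call the result $x'$. We can cut $x'$
into at most $m$ successive blocks of norm at most $2/m$. Multiplied by $m/2$,
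these blocks form a chain, and for this chain
\[
\frac2m\sum_{j=1}^Lh_j=x'+\frac2mf_L.
\]
Use these chains for all $m\leq N$ and all $x$ in a finite $(1/N)$-net of the
unit ball. Then $\sigma_{2m}(x)\leq3/m$ on the whole unit ball. Finally,
$\sigma_N(x)=0$ because the $e_i$ belong to the basis.
\end{proof}

The construction for $\ell_\infty^N$ uses the norm of maximal partial sums, as
in Pe\l czy\'nski's passage from the bounded approximation property to a basis
\cite{Pe}. The repetition of a decomposition of the identity with small weights
in Corollary~\ref{cor:linf} comes from the same source.

\begin{lem}\label{lem:linf}
Let $E=\ell_\infty^N$. Suppose that $x=\sum_{i=1}^M\varf_i(x)b_i$ for all
$x\in E$, where $\norm{b_i}=1$ and the partial sum operators have norm at most
$2$. Then there are $n$ and a basis of $E\oplus_\infty\ell_\infty^n$, with basis
constant $O(1)$, such that the following hold for all $x\in E$.
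\begin{itemize}
\item[(i)] $\sigma_M(x)=0$.
\item[(ii)] Suppose that $\{1,\dots,M\}$ is cut into at most $m$ intervals, and
that $\norm{\sum_{i\in J}\varf_i(x)b_i}\leq\vare$ for every subinterval $J$ of
each of them that is not a singleton. Then $\sigma_m(x)\lesssim\vare$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cN$ be a finite, ordered $(1/M)$-net in the unit sphere of $E$. Order the
pairs $(i,v)\in\{1,\dots,M\}\times\cN$ lexicographically. Let $F$ be the space
of arrays $(a,\xi)$ with entries $a_i\in\br$ and $\xi_{i,v}\in E$. Put
\[
\Gamma_{i,v}=\sum_{j\leq i}a_jb_j+\sum_{(j,v')\leq(i,v)}\xi_{j,v'},\qquad
\norm{(a,\xi)}=\max_i\abs{a_i}\vee\max_{i,v}\norm{\Gamma_{i,v}}.
\]
The map $(a,\xi)\mapsto(a,\Gamma)$ is an isometry onto a finite-dimensional
$\ell_\infty$-space. Let $\pi\colon F\to E$ be the last of the maps
$\Gamma_{i,v}$. Its kernel is isometric to some $\ell_\infty^n$. Define
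$\iota x=((\varf_i(x)),0)$. Then $\norm\iota\leq4$, $\norm\pi\leq1$, and
$\pi\iota$ is the identity. So $(x,z)\mapsto\iota x+z$ is an isomorphism of
$E\oplus_\infty\ker\pi$ onto $F$, with absolute constants. It is therefore enough
to construct the basis in $F$ and to approximate $\iota x$.

Every unit vector $v$ of $E$ is the first member of a monotone basis of $E$:
choose $j$ with $\abs{v_j}=1$, and follow $v$ by the coordinate vectors other
than the $j$th. Use this basis for the entry $\xi_{i,v}$. List first the
coordinate vector of $a_1$, then the bases for the entries $\xi_{1,v}$, then the
coordinate vector of $a_2$, and so on.

If $\norm{(a,\xi)}\leq1$, then $\norm{\xi_{i,v}}\leq3$. A partial sum projection
leaves the $\Gamma$'s unchanged before the cut. After the cut they are all equal
to one vector. That vector is a sum of at most three terms: an earlier $\Gamma$,
a term $a_ib_i$, and a partial sum of some $\xi_{i,v}$. So the basis constant is
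at most $5$. Property (i) is clear.

For (ii) we build an approximant $y$ with one term for each interval. For a
singleton $\{i\}$, put $a_i=\varf_i(x)$. For any other interval $J$, let $i$ be
its last element and let $x_J=\sum_{j\in J}\varf_j(x)b_j$. Choose $v\in\cN$ such
that $\norm{x_J}v$ is within $\vare/M$ of $x_J$, and put
$\xi_{i,v}=\norm{x_J}v$. The scalar entries of $\iota x-y$ have modulus at most
$\vare$. Each $\Gamma_{i,v}(\iota x-y)$ consists of at most $M$ errors of size
$\vare/M$ and at most one sum over a subinterval. Hence
$\norm{\iota x-y}\leq2\vare$.
\end{proof}

\begin{cor}\label{cor:linf}
Each of the following can be achieved, for all $x\in\ell_\infty^N$ and $m\geq0$,
by a basis of some $\ell_\infty^N\oplus_\infty\ell_\infty^n$ with basis constant
$O(1)$.
\begin{itemize}
\item[(a)] $\sigma_m(x)\lesssim\norm x_{\ell_\infty}/(m+1)$.
\item[(b)] $\sigma_m(x)\lesssim\abs x/(m+1)$, and $\sigma_m(x)=0$ when
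$m\geq N(1+\log_2N)$. Here $N$ is a power of two.
\end{itemize}
\end{cor}

\begin{proof}
(a) Choose $l_0$ with $L=\sum_{l\leq l_0}1/l\geq N$. Decompose the identity in
$l_0$ consecutive rounds, where round $l$ is the coordinate expansion multiplied
by the weight $1/(lL)$. The partial sum operators are diagonal contractions.
Given $m\geq1$, fewer than $m/L$ rounds have weight above $1/m$. They contain at
most $m$ terms, which we take as singletons. The other rounds can be grouped
into at most $m$ intervals, each of total weight at most $2/m$. A sum over a
subinterval of one of these is a diagonal operator of norm at most $2/m$. By
Lemma~\ref{lem:linf}, $\sigma_{2m}(x)\lesssim\norm x_{\ell_\infty}/m$.

(b) Let $L=1+\log_2N$. The partial sum operators of the Walsh--Paley expansion
have norm at most $L$ on $\ell_\infty^N$. Repeat this expansion $L$ times with
weight $1/L$. Then $M=NL$, and the partial sum operators have norm at most $2$.
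By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{i=1}^M\abs{\varf_i(x)}=\frac1N\sum_\omega\abs{\ip x\omega}\leq\abs x.
\]
Take as singletons the fewer than $m$ indices with
$\abs{\varf_i(x)}>\abs x/m$. The gaps between them can be cut into a total of at
most $2m$ intervals, on each of which $\sum\abs{\varf_i(x)}\leq2\abs x/m$. By
Lemma~\ref{lem:linf}, $\sigma_{3m}(x)\lesssim\abs x/m$.
\end{proof}

We assemble these blocks as follows. Let $p\in\{1,\infty\}$, and let $(F_k)$ be a
Schauder decomposition of $X_p$ whose terms are uniformly isomorphic to
finite-dimensional $\ell_p$-spaces. Cut $Z_p$ into consecutive coordinate blocks
$\ell_p^{n_k}$ of the sizes required above. The spaces $F_k\oplus\ell_p^{n_k}$
form a Schauder decomposition of $X_p\oplus Z_p$. Their bases have uniformly
bounded constants, so listed in order they form a Schauder basis of
$X_p\oplus Z_p$. Its linear span contains the $z_j$.

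\begin{proof}[Proof of Theorem~\ref{main:schauder}]
By Section~\ref{sec:room} we may work in $X_p\oplus Z_p$. Take $F_k=E_k$.

(i) Use the bases of Lemma~\ref{lem:l1}. The component of $x\in K^\alpha_1$ on
level $k$ has norm $O(2^{-k\alpha})$. Choose $k_0$ with $2^{k_0}\asymp m$. The
levels $k\leq k_0$ are represented exactly by $O(m)$ terms. On each level
$k>k_0$ use $m_k$ terms, as in \eqref{eq:budget} with $\delta=\alpha$. The total
error is $O(2^{-k_0\alpha}/m)=O(m^{-\alpha-1})$.

(ii) Use the bases of Corollary~\ref{cor:linf}(b). For $x\in K^\alpha_2$ we have
$\abs{w_kx}\lesssim2^{-k\delta}$, where $\delta=\alpha-1/2$. Choose $k_0$ with
$2^{k_0}\asymp m/\log m$. Again the levels $k\leq k_0$ are represented exactly by
$O(m)$ terms. By \eqref{eq:budget}, the error on the other levels is
$O(2^{-k_0\delta}/m)=O\big(m^{-\alpha-1/2}(\log m)^{\alpha-1/2}\big)$.
\end{proof}

Theorem~\ref{main:rate} now follows from Theorems~\ref{thm:lower},
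\ref{thm:upper}, \ref{thm:compact} and~\ref{main:schauder}(i).

\begin{thm}\label{thm:compact-schauder}
If $p\in\{1,\infty\}$ and $K\subset X_p$ is compact, then $X_p$ has a Schauder
basis with $\sigma_m(K)=O(1/m)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:transfer} it is enough to approximate the relatively compact
set $K^+$ in $X_p\oplus Z_p$. In $L_1$ let $P_n$ be the conditional expectation
onto the dyadic cubes of generation $n$. For $p=\infty$, identify $C(\bt^d)$
isomorphically with $C[0,1]$ by Milutin's theorem (see \cite{Wo}), and let $P_n$
be piecewise linear interpolation on the dyadic grid of order $n$.

Choose $n(1)<n(2)<\dots$ so that $\norm{x-P_{n(k)}x}\leq4^{-k}$ on $K^+$. Let
$F_1$ be the range of $P_{n(1)}$, and let $F_k$ be the range of
$P_{n(k)}-P_{n(k-1)}$ for $k>1$. In $C[0,1]$ each $F_k$ is isometric to some
$\ell_\infty^N$. In $L_1$ the space $F_1$ is isometric to some $\ell_1^N$. Each
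later $F_k$ is an $\ell_1$-sum of spaces $\{a\in\ell_1^M:\sum a_i=0\}$, and these
are $2$-isomorphic to $\ell_1^{M-1}$. Use the bases of Lemma~\ref{lem:l1} or
Corollary~\ref{cor:linf}(a), and apply \eqref{eq:budget} with $\delta=2$ and
$k_0=0$.
\end{proof}

\section{The greedy algorithm}\label{sec:greedy}

It remains to show that the rate $1/m$ in Theorem~\ref{main:compact} is optimal.
The same argument limits what the greedy algorithm can do. It rests on the well
known fact, due to V.~Milman, that an $n$-dimensional subspace of $c_0$ contains
a nonzero vector which attains its norm at $n$ coordinates. Part (i) below is
close to an estimate of Almira and Oikhberg \cite{AO}.

\begin{prop}\label{prop:ties}
Let $(x_i)$ be an M-basis of $X$. There is $c>0$ such that every subspace $E$ of
dimension $2m$ contains a unit vector $x$ with the following properties.
\begin{itemize}
\item[(i)] $\sigma_m(x)\geq c/m$.
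\item[(ii)] $\norm{x-\cG_n(x)}\geq1/3$ for some $n\in\{m,2m\}$ and some choice
of the greedy approximant.
\end{itemize}
\end{prop}

\begin{proof}
The coefficient map sends $E$ injectively into $c_0$. Take an extreme point of
$\{x\in E:\sup_i\abs{x_i^*(x)}\leq1\}$. At least $2m$ of its coefficients have
modulus one. Otherwise some nonzero vector of $E$ would vanish at those
coordinates, and we could add and subtract a small multiple of it. Normalize
this point to get $x$. Choose disjoint sets $A$ and $B$ of size $m$ on which
$\abs{x_i^*(x)}$ takes its maximal value $\lambda$.

Let $y$ be an $m$-term sum and put $\vare=\norm{x-y}$. Some index in $A\cup B$ is
not used by $y$, so $\lambda\lesssim\vare$. Hence every coefficient of $y$ is
$O(\vare)$, and $1\leq\vare+\norm y\lesssim m\vare$. This proves (i).

The coordinate projections $P_Ax$, $P_Bx$ and $P_{A\cup B}x$ are all greedy
approximants of $x$. So (ii) follows from
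\[
x=(x-P_Ax)+(x-P_Bx)-(x-P_{A\cup B}x).\qedhere
\]
\end{proof}

Let $0<\vare_m=o(1/m)$. For each $m$ take the ball of radius $\sqrt{m\vare_m}$ in
a $2m$-dimensional subspace of $X$, and let $K$ be the union of these balls. Then
$K$ is compact, and by (i), $\sigma_m(K)/\vare_m\to\infty$ for every M-basis.
Together with Theorems~\ref{thm:compact} and~\ref{thm:compact-schauder}, this
proves Theorem~\ref{main:compact}.

If $q\leq p$, then $K^\alpha_q$ contains the ball of radius $c2^{-k\alpha}$ of
$E_k\subset X_p$. So (ii) has the following consequence.

\begin{cor}
Let $q\leq p$ and $\alpha>1/q-1/p$. In no M-basis of $X_p$ is the worst error of
the greedy algorithm on $K^\alpha_q$ of order $o(m^{-\alpha})$.
\end{cor}

Thus for $1<p<\infty$ wavelets are optimal among all M-bases for the greedy
algorithm on these classes. By Theorem~\ref{main:rate}, they are almost never
optimal for best $m$-term approximation.

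\section{Open problems}

Condition \eqref{eq:range} leaves out the classes with $q<2<p$.
Theorem~\ref{thm:lower} still applies to them, but their Walsh coefficients are
too large for the proof of Theorem~\ref{thm:upper}.

\begin{problem}
What is the best exponent for $K^\alpha_q$ among M-bases of $X_p$ when $q<2<p$?
\end{problem}

In $L_1$, Schauder bases do exactly as well as M-bases. In the uniform norm we
lost a logarithm, because of the Lebesgue constants of the Walsh system.

\begin{problem}
Let $\alpha>1/2$. Does $C(\bt^d)$ have a Schauder basis with
$\sigma_m(K^\alpha_\infty)=O(m^{-\alpha-1/2})$?
\end{problem}

The proof of Theorem~\ref{thm:compact} used the boundedness of the partial sums
of a Schauder basis.

\begin{problem}
Does Theorem~\ref{thm:compact} hold in every separable Banach space?
\end{problem}

\end{document}
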